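\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\pet}[1]{\left\langle #1 \right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small nonzero central values of quadratic twists]
{Small nonzero central values of\\ quadratic twists of modular $L$-functions}
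\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Central values, quadratic twists, half-integral weight, resonance method}
\subjclass[2020]{Primary: 11F67, 11F37, 11G40}

\begin{abstract}
We prove that for every newform of even weight and trivial character there are
$X^{1-o(1)}$ fundamental discriminants up to $X$ for which the twisted central
$L$-value is nonzero and at most $\exp(-c\sqrt{\log X/\log\log X})$.
The result is unconditional, and the constant $c$ is explicit when the newform has
an odd Hecke eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_f(n)e(nz)$ be a normalized cuspidal newform of weight $2k$, level $N$
and trivial character. For a fundamental discriminant $d$ let $L(s,f\otimes\chi^d)$
be the twisted $L$-function, with center at $s=1/2$. Its central value is
nonnegative \cite{guo}. We are concerned with how small this value can be without
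being zero. The following hypothesis is needed only to obtain an explicit constant.

\begin{enumerate}[label=\textbf{Hf.},ref=Hf,leftmargin=*]
\item\label{hyp:odd} For some prime $p\nmid 2N$, the eigenvalue $a_f(p)$ is a unit at
some place above $2$.
\end{enumerate}

\noindent It holds, for instance, if $f$ comes from an elliptic curve with no rational
point of order $2$.

Our main result is Theorem~\ref{thm:main}. For every $f$ it gives a constant $c>0$
such that
\begin{equation}\label{eqn:intro}
 0<L(1/2,f\otimes\chi^d)\le\exp\left(-c\sqrt{\frac{\log X}{\log\log X}}\right)
\end{equation}
holds for $X^{1-o(1)}$ fundamental discriminants with $\abs d\le X$, each having a
bounded number of prime factors. Under Hypothesis~\ref{hyp:odd} any $c<1/\sqrt2$ is
allowed. In particular, in no family of quadratic twists do the nonzero central values
admit a lower bound $\exp(-(\log\abs d)^{a})$ with $a<1/2$. The consequence for
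Tate--Shafarevich groups is given in Corollary~\ref{coro:sha}.

Large central values are obtained on this scale by the resonance method of
Soundararajan \cite{sound}; see \cite{gks,hua-huang} for quadratic twists of modular
forms. The method also produces small values, but it does not distinguish them from
zero. For Dirichlet $L$-functions this has recently been overcome by using two moments
weighted by a resonator; see \cite{dirichlet} and the work of Caro, Pazuki and Pengo
described there. For elliptic curves, Dong and Li \cite{dong-li} assume the generalized
Riemann hypothesis and find prime twists satisfying the upper bound in
\eqref{eqn:intro}, with an extra factor $\sqrt{\log\log\log X}$ in the exponent. Their
theorem allows the value to vanish, and they rule this out for a family of twists of
$X_0(49)$. We do not recover their extra factor, but we need no unproved hypothesis and
we exclude zero for every newform.

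As far as we know, the unconditional results available until now save only a power of
$\log X$. Radziwi\l\l\ and Soundararajan \cite{rs} show that the central value is
$O((\log\abs d)^{-1/2+\epsilon})$ for almost all twists of an elliptic curve, and by the
proof of Goldfeld's conjecture announced in \cite{openai} almost all those with even sign
are nonzero. Statements about almost all twists do not lead to \eqref{eqn:intro}, because
a resonator concentrates on a set of density zero.

We read both inequalities in \eqref{eqn:intro} from the Fourier coefficients of a single
form of half-integral weight, using Waldspurger's theorem \cite{wald}. A congruence modulo
$2$, due to Ono and Skinner \cite{ono-skinner,ono}, shows that these coefficients are
nonzero on a thin set made of primes, or of products of two primes. We cannot average
central values over this set. But they are nonnegative and we only want an upper bound, so
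the average can be extended to all integers at the cost of a power of $\log X$. Only the
mass of the resonator then has to be computed on the thin set, and the large sieve is
enough for that.

\medskip
The plan is as follows.
Sect.~\ref{sect:half} collects what we need about forms of half-integral weight.
In Sect.~\ref{sect:mean} we compute twisted mean squares of their coefficients, and in
Sect.~\ref{sect:odd} we find the sets on which the coefficients do not vanish.
The resonance argument is carried out in Sect.~\ref{sect:res}.
Sect.~\ref{sect:aux} contains the character sum estimates needed to apply it, and the
main theorem is proved in Sect.~\ref{sect:main}.
The Epilogue treats the prime twists considered in \cite{dong-li}.

\subsection*{Notation summary}

We write $e(z)=e^{2\pi iz}$, $\kappa=k+1/2$ and $\lambda_f(p)=a_f(p)p^{1/2-k}$, and we let
\[
 V(X)=\sqrt{\log X/\log\log X}.
\]
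We use Deligne's bound $\abs{\lambda_f(p)}\le2$ and the Rankin--Selberg prime number
theorem (see \cite[Chapter 5]{ik}), which says that
\begin{equation}\label{eqn:pnt}
 \sum_{p\le x}\lambda_f(p)^2\log p\sim x .
\end{equation}
For a nonzero integer $t$, the character of $\Q(\sqrt t)/\Q$ is $\chi^t$. For odd $m>0$,
the Jacobi symbol is $\kro nm$. The number of primes dividing $m$ is $\omega(m)$.

A \emph{Chebotarev set} is the set of unramified primes whose Frobenius lies in a given
conjugacy class of a finite Galois extension $K/\Q$.

For $4\mid M$, the space of cusp forms of weight $\kappa$, level $M$ and character $\chi$
is $S_\kappa(M,\chi)$, as in \cite{shimura}. If $y^\kappa g_1\overline{g_2}$ is invariant
under a congruence subgroup $\Gamma$, we put
\[
 \pet{g_1,g_2}=\frac1{\vol(\Gamma\backslash\HH)}\int_{\Gamma\backslash\HH}
 y^\kappa g_1\overline{g_2}\,d\mu,\qquad d\mu=\frac{dx\,dy}{y^2}.
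\]
This does not depend on $\Gamma$. Implied constants may depend on the forms, number fields
and parameters that have been fixed, and $o(1)$ refers to $X\to\infty$.

\section{Modular forms of half-integral weight}\label{sect:half}

Let $g=\sum b(n)e(nz)\in S_\kappa(M,\chi)$, and put $u_g(n)=\abs{b(n)}^2n^{1-\kappa}$.
For $p\nmid M$, by \cite[Theorem 1.7]{shimura} the equality $g|T(p^2)=\lambda g$ means that
\begin{equation}\label{eqn:hecke}
 b(p^2n)+\chi(p)\kro{(-1)^kn}{p}p^{k-1}b(n)+\chi(p)^2p^{2k-1}b(n/p^2)=\lambda\,b(n)
 \qquad\forall\,n .
\end{equation}

We call $h:\Z/q\Z\to\C$ \emph{admissible} if $\abs h\le1$ and $h(t^2n)=h(n)$ for every unit
$t$. We let $g_h=\sum h(n)b(n)e(nz)$.

\begin{lemma}\label{lem:twist}
Let $h$ be admissible modulo $q$. Then $g_h\in S_\kappa(Mq^2,\chi)$, and
$y^{\kappa/2}\abs{g_h(z)}\ll_g q^{1/2}$. The map $g\mapsto g_h$ commutes with $T(p^2)$ for
$p\nmid Mq$.
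\end{lemma}

\begin{proof}
Write $h(n)=\sum_{a\bmod q}\hat h(a)e(an/q)$, so that $g_h(z)=\sum_a\hat h(a)g(z+a/q)$. We have
$\sum_a|\hat h(a)|\le q^{1/2}$ and $y^{\kappa/2}\abs g$ is bounded, which gives the estimate.

Let $\gamma\in\Gamma_0(Mq^2)$ have bottom row $(c,d)$. The matrix
\[
 \begin{pmatrix}1&a/q\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-ad^2/q\\0&1\end{pmatrix}
\]
is integral, with bottom row $(c,d')$ where $d'\equiv d\pmod{c/q}$. Since $M\mid c/q^2$, both
$\chi$ and the theta multiplier take the same value on it as on $\gamma$. As
$\hat h(ad^2)=\hat h(a)$, it follows that $g_h$ transforms as claimed. The last assertion is clear
from the left side of \eqref{eqn:hecke}.
\end{proof}

\begin{lemma}\label{lem:coeff}
Let $g_1,g_2\in S_\kappa(M,\chi)$, let $p\nmid M$, and suppose that $g_1|T(p^2)=\lambda g_1$. Then
for $p\nmid a$ we have
\[
 \pet{g_1(\,\cdot+a/p),g_2}=\kro ap\nu_p\pet{g_1,g_2},
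\]
where $\nu_p$ depends only on $p$, $k$, $\chi(p)$ and $\lambda$, and
$\abs{\nu_p}=\abs\lambda p^{1-\kappa}/(p+1)$.
\end{lemma}

\begin{proof}
We use the description of $T(p^2)$ in the proof of \cite[Theorem 1.7]{shimura}. It reads
\[
 g_1|T(p^2)=p^{\kappa-2}\sum_\xi\chi(a_\xi)\,g_1|\xi ,
\]
where $\xi$ runs over representatives for the $p^2+p$ cosets in one double coset of the metaplectic
lift of $\Gamma_0(M)$, and $a_\xi$ is the upper left entry. The slash operators are unitary, and
$g_1,g_2$ have the same level and character. Hence $\chi(a_\xi)\pet{g_1|\xi,g_2}$ is the same for all
$\xi$, and so equals
\[
 \frac{\lambda\,p^{2-\kappa}}{p^2+p}\pet{g_1,g_2}.
\]
For each $0<a<p$, one of the representatives has $a_\xi=p$ and acts by
$g_1|\xi=\iota\kro ap g_1(z+a/p)$, where $\iota$ is a fourth root of unity depending only on $p$ and
$k$. The lemma follows.
\end{proof}

We say that a nonzero $g\in S_\kappa(M,\chi)$, with $N\mid M$, is \emph{adapted to $f$} if the
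following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item The $b(n)$ lie in the ring of integers of a number field.
\item For $p\nmid M$, the form $g$ is an eigenvector of $T(p^2)$, and the eigenvalue is $a_f(p)$ times a
root of unity.
\item We have $b(n)=0$ whenever $p^2\mid n$ for some $p\mid M$.
\item There are an integer $D\ne0$ and a constant $C>0$ such that
$u_g(n)=C\,L(1/2,f\otimes\chi^{Dn})$ for every square-free $n$ with $b(n)\neq0$.
\end{enumerate}
For such a form, (c) and \eqref{eqn:hecke} imply that
\begin{equation}\label{eqn:sqfree}
 b(nt^2)\ \text{is an algebraic integer times}\ b(n)\qquad\text{for $n$ square-free.}
\end{equation}

\begin{prop}\label{prop:adapted}
There exists a form adapted to $f$.
\end{prop}

\begin{proof}
We apply \cite[Th\'eor\`eme 1, Corollaire 2]{wald} to a suitable twist of $f$, as is done in
\cite{ono-skinner}. This gives $M$, $\chi$, $D$ and a nonzero simultaneous eigenspace in
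$S_\kappa(M,\chi)$ for the $T(p^2)$ with $p\nmid M$, whose eigenvalues are as in (b), and whose elements
$g$ have the following two properties. If $n_1$ is square-free and $b(n_1)\ne0$, then
$L(1/2,f\otimes\chi^{Dn_1})\ne0$. If $n$ and $n_1$ are square-free and $n/n_1$ is a square in $\Q_p$ for
every $p\mid M$, then
\[
 u_g(n)\,L(1/2,f\otimes\chi^{Dn_1})=u_g(n_1)\,L(1/2,f\otimes\chi^{Dn}).
\]

The eigenspace contains a nonzero $g$ satisfying (a), since $S_\kappa(M,\chi)$ has a basis of such forms
\cite{serre-stark}. It is stable under the operators $b(n)\mapsto b(p^2n)$ for $p\mid M$. Using these and
\eqref{eqn:hecke}, we may assume that $b(n_1)\ne0$ for some square-free $n_1$. Let $h$ be the characteristic
function of the $n$ with $n/n_1\in(\Z_p^\times)^2$ for all $p\mid M$. It is admissible modulo $M^2$, and
$g_h$ is adapted to $f$ by Lemma~\ref{lem:twist}.
\end{proof}

\section{Twisted mean values}\label{sect:mean}

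We average central values by applying the Rankin--Selberg method in half-integral weight, an idea that goes
back to \cite{kz}. What matters here is the dependence on the twist.

\begin{prop}\label{prop:mean}
Let $g\in S_\kappa(M,\chi)$ be adapted to $f$. There are a constant $C_g>0$, a positive continuous function
$W$ on $(0,\infty)$, and real numbers $\alpha_p$ with
\[
 \abs{\alpha_p}=\frac{\abs{\lambda_f(p)}}{\sqrt p}\cdot\frac{p-1}{p+1}\qquad(p\nmid M),
\]
such that for all square-free $m,m'$ prime to $M$ and all $X\ge1$ we have
\begin{multline*}
 \sum_{n\ge1}u_g(n)\kro n{mm'}W(n/X)\\
 =C_gX\prod_{p\,\|\,mm'}\alpha_p\prod_{p^2\mid mm'}\Big(1-\frac1p\Big)
 +O_\epsilon\big(X^{1/2+\epsilon}(mm')^{3/2}\big).
\end{multline*}
\end{prop}

\begin{proof}
Let $q$ be the least common multiple of $m$ and $m'$, and let $Q=Mq^2$. The function
$h=\kro{\cdot}{mm'}$ is admissible modulo $q$. Let $E_Q(z,s)$ be the Eisenstein series of weight $0$ for
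$\Gamma_0(Q)$ at the cusp $\infty$. Unfolding, for $\Re s>1$ we get
\[
 I(s):=\int_{\Gamma_0(Q)\backslash\HH}y^\kappa g_h\overline g\,E_Q(z,s)\,d\mu
 =\frac{\Gamma(s+\kappa-1)}{(4\pi)^{s+\kappa-1}}\sum_{n\ge1}\frac{u_g(n)h(n)}{n^s}.
\]
By M\"obius inversion,
\begin{equation}\label{eqn:eis}
 E_Q(z,s)=\prod_{p\mid Q}(1-p^{-2s})^{-1}\sum_{t\mid Q}\frac{\mu(t)}{(tQ)^s}\,E_1(Qz/t,s).
\end{equation}
So $I(s)$ is holomorphic for $\Re s>1/2$, apart from at most a simple pole at $s=1$ with residue
$\pet{g_h,g}$. It grows at most exponentially in vertical strips.

Fix $\sigma=1/2+\epsilon<1$. On the line $\Re s=\sigma$, the Fourier expansion gives
$E_1(z,s)\ll e^{O(\abs s)}y^\sigma$ in the standard fundamental domain, so the integral of $\abs{E_1}$ over
that domain is $\ll e^{O(\abs s)}$. The map $z\mapsto Qz/t$ conjugates $\Gamma_0(Q)$ to a subgroup of
$\SL_2(\Z)$ of the same index. Hence \eqref{eqn:eis} gives
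\[
 \int_{\Gamma_0(Q)\backslash\HH}\abs{E_Q(z,s)}d\mu\ll Q^{1-\sigma+\epsilon}e^{O(\abs s)}\ll q\,e^{O(\abs s)}.
\]
By Lemma~\ref{lem:twist} we conclude that $I(s)\ll q^{3/2}e^{O(\abs s)}$ on this line.

Let $W$ be the multiplicative convolution of $x^{\kappa-1}e^{-4\pi x}$ and
$(4\pi)^{-1/2}e^{-(\log x)^2/4}$. It is positive, and its Mellin transform is
$\Gamma(s+\kappa-1)(4\pi)^{1-\kappa-s}e^{s^2}$. Thus the sum in the statement is
$\frac1{2\pi i}\int_{(2)}I(s)e^{s^2}X^s\,ds$. Moving the contour to $\Re s=\sigma$, we see that it equals
\[
 \exp(1)\pet{g_h,g}X+O(q^{3/2}X^{\sigma}).
\]

It remains to compute $\pet{g_h,g}$. Let $p\mid q$ and write $h=h_ph'$, where $h_p$ is $\kro\cdot p$ or
$\kro\cdot p^2$ and $h'$ has modulus $q/p$. Then $g_{h'}$ and $g$ have a common level prime to $p$, and the
same eigenvalue for $T(p^2)$. If $\tau_p$ is the quadratic Gauss sum, then
\[
 \kro np=\frac1{\tau_p}\sum_{a=1}^{p-1}\kro ap e(an/p),\qquad
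 \kro np^2=1-\frac1p-\frac1p\sum_{a=1}^{p-1}e(an/p).
\]
By Lemma~\ref{lem:coeff}, the product $\pet{g_h,g}$ equals $\pet{g_{h'},g}$ times
$\alpha_p:=(p-1)\nu_p/\tau_p$ in the first case, and times $1-1/p$ in the second. Removing the primes one at
a time gives the formula, with $C_g=\exp(1)\pet{g,g}$. Taking $m=p$, $m'=1$ and letting $X\to\infty$ shows
that $\alpha_p$ is real.
\end{proof}

\begin{coro}\label{coro:classes}
If $g$ is adapted to $f$, then $b(n)\ne0$ for infinitely many square-free $n$.
\end{coro}

\begin{proof}
Otherwise, by \eqref{eqn:sqfree}, the coefficients are supported on the sets $\{tj^2:j\ge1\}$ with $t$ in a
finite set $T$. Take distinct large primes $q_1,\dots,q_r$. For $t\in T$ the function
\[
 \phi_t(n)=\prod_{i=1}^r\left(1+\frac12\kro{tn}{q_i}-\frac12\kro n{q_i}^2\right)
\]
is nonnegative and equals $1$ at every $tj^2$. By Proposition~\ref{prop:mean}, the limit of
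$(C_gX)^{-1}\sum u_g(n)\phi_t(n)W(n/X)$ is a product of $r$ factors $1/2+O(q_i^{-1/2})$. Hence
$1\le\abs T(2/3)^r$, which is false for large $r$.
\end{proof}

\section{Fourier coefficients modulo $2$}\label{sect:odd}

The arguments in this section are those of \cite{ono-skinner} and \cite{ono}. We give them because we need
the exact shape of the resulting sets.

Fix a place $v$ of $\overline\Q$ above $2$, and let $\equiv$ denote congruence modulo its maximal ideal. Let
$g\in S_\kappa(M,\chi)$ be adapted to $f$. By (a), we can rescale $g$ so that its coefficients are integral at
$v$ and one of them is a unit. By \eqref{eqn:sqfree}, there is then a unit coefficient with square-free index.
Let
\[
 G=\sum_nB(n)e(nz)=g(z)\sum_{j\in\Z}e(j^2z).
\]
This is a cusp form of integral weight $k+1$ and level $M$, whose character $\chi'$ satisfies
$\chi'(p)=\pm\chi(p)$. We have $B(n)\equiv b(n)$ for all $n$. For $p\nmid M$, the $n$-th coefficient of
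$G|T_p$ is $B(pn)+\chi'(p)p^kB(n/p)$.

\begin{lemma}\label{lem:frob}
There is a finite Galois extension $K/\Q$, unramified outside $M$, such that $G|T_p\equiv G|T_{p'}$ whenever
$p,p'\nmid M$ have the same Frobenius class in $K$.
\end{lemma}

\begin{proof}
Write $G=\sum\gamma_iG_i(t_iz)$ with $G_i$ newforms, $t_i\mid M$ and $\gamma_i$ algebraic. Then
$G|T_p=\sum\gamma_ia_{G_i}(p)G_i(t_iz)$. Take for $K$ the field cut out by the $v$-adic Galois representations
of the $G_i$ modulo a sufficiently high power of $2$.
\end{proof}

\begin{prop}\label{prop:one}
There are a form $g$ adapted to $f$, a square-free $n_0$ and a Chebotarev set $\cP$ such that $b(n_0p)\neq0$
for all large $p\in\cP$.
\end{prop}

\begin{proof}
Start with an adapted form of level $M_0$. By Corollary~\ref{coro:classes} it has a nonzero coefficient at a
square-free $n_1\nmid M_0$. For each square-free $t\mid M_0$ the number $tn_1$ is not a square, so there is a
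prime $q_t\nmid M_0n_1$ with $\kro{tn_1}{q_t}=-1$. Let $g$ be obtained by keeping only the indices $n$ with
$\kro n{q_t}=\kro{n_1}{q_t}$ for all $t$. By Lemma~\ref{lem:twist} it is adapted to $f$, of level
$M=M_0\prod q_t^2$.

A square-free index occurring in $g$ is prime to the $q_t$ and does not divide $M_0$. So it has a prime factor
not dividing $M$. After rescaling as above, we therefore have $b(n_0p_0)\not\equiv0$ with $n_0p_0$ square-free
and $p_0\nmid M$ prime. Let $\cP$ be the Chebotarev set of $K$ containing $p_0$. For $p\in\cP$ with
$p\nmid n_0M$, comparing the $n_0$-th coefficients of $G|T_p$ and $G|T_{p_0}$ gives
$b(n_0p)\equiv b(n_0p_0)\not\equiv0$.
\end{proof}

\begin{prop}\label{prop:two}
Assume Hypothesis~\ref{hyp:odd}, and let $g$ be adapted to $f$. There are a square-free $n_0$ and a Chebotarev
set $\cP$ such that $b(n_0pp')\ne0$ for all large distinct $p,p'\in\cP$.
\end{prop}

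\begin{proof}
Take $v$ as in the hypothesis, rescale $g$, and let $n_0$ be square-free with $b(n_0)\not\equiv0$. By
Chebotarev's theorem for the residual representation of $f$, there is a prime $p_0\nmid n_0M$ with
$a_f(p_0)\not\equiv0$. Let $\cP$ be the Chebotarev set of $K$ containing $p_0$.

Let $p,p'\in\cP$ be distinct and prime to $n_0M$. The Hecke operators commute and preserve congruences, so
$G|T_pT_{p'}\equiv G|T_{p_0}^2$. Comparing $n_0$-th coefficients, we get
\[
 b(n_0pp')\equiv b(n_0p_0^2)+\chi(p_0)b(n_0).
\]
By \eqref{eqn:hecke}, the right side is congruent to a root of unity times $a_f(p_0)b(n_0)$, which is a unit.
\end{proof}

\section{The resonator}\label{sect:res}

In this section $u(n)$ is any sequence of nonnegative real numbers satisfying the following condition.

\begin{enumerate}[label=\textbf{Hu.},ref=Hu,leftmargin=*]
\item\label{hyp:u} There are an even integer $M$, constants $C,\delta,\gamma>0$, and a function $W\ge0$ with
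$W\gg1$ on $[1,2]$, such that for square-free $m,m'$ prime to $M$ we have
\[
 \sum_nu(n)\kro n{mm'}W(n/X)=CX\prod_{p\,\|\,mm'}\alpha_p\prod_{p^2\mid mm'}\beta_p
 +O\big(X^{1-\delta}(mm')^\gamma\big).
\]
Here $\alpha_p,\beta_p$ are real, $\abs{\alpha_p}=\abs{\lambda_f(p)}p^{-1/2}(1+O(1/p))$ and
$\beta_p=1+O(1/p)$.
\end{enumerate}

We fix $B\ge0$ and $0<\theta\le1/8$ with $(2\gamma+1)\theta<\delta$, and we put $Z=\exp((\log\log X)^2)$. For
each large $X$ we are given a set of integers $\cA\subseteq[X,2X]$ with weights $0<w(n)\ll\log X$. We let
\[
 S(\ell)=\sum_{n\in\cA}w(n)\kro n\ell .
\]
The symbol $\sum^\flat$ denotes a sum over square-free $\ell>1$ whose prime factors all exceed $\log X$. We
assume the following.

\begin{enumerate}[label=\textbf{HA\arabic*.},ref=HA\arabic*,leftmargin=*]
\item\label{hyp:size} No element of $\cA$ has a prime factor in $(\log X,Z]$, and $S(1)\gg X/(\log X)^2$.
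\item\label{hyp:dist} $\sum^\flat_{\ell\le X^{2\theta}}\abs{S(\ell)}\ll(\log X)^B\,S(1)$.
\end{enumerate}

Note that Hypothesis~\ref{hyp:dist} does not ask for cancellation in any individual $S(\ell)$. For this reason
exceptional zeros play no role below.

\begin{prop}\label{prop:res}
Let $0<c<2\sqrt{\theta/(2B+1)}$. Under the hypotheses above, there are $X^{1-o(1)}$ integers $n\in\cA$ with
$u(n)\le e^{-cV(X)}$.
\end{prop}

We use the resonator of \cite{sound}, moved to larger primes when $B>0$. Let $A=2B+1$, and choose $0<\eta<1$ so
small that
\[
 c_1:=2\sqrt{(1-\eta)\theta/A}>c .
\]
Put
\[
 H=X^\theta,\qquad \mathcal L=\sqrt{(1-\eta)A\log H\log\log X},\qquad Y=\mathcal L^{2A}.
\]
Let $r$ be the multiplicative function, supported on square-free products of primes in $(Y,Z]$, given on these
primes by $r(p)=-\mathcal L\alpha_p/\log p$. We let
\[
 R(n)=\sum_{m\le H}r(m)\kro nm,\qquad \Pi=\prod_p\big(1+r(p)^2\big).
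\]

We have $\log Y\sim A\log\log X$. By \eqref{eqn:pnt} and partial summation,
$\sum_{Y<p\le Z}\alpha_p^2/\log p\sim1/\log Y$. Hence
\begin{equation}\label{eqn:rsums}
 \sum_pr(p)^2\log p\sim(1-\eta)\log H,\qquad
 -2\sum_pr(p)\alpha_p=2\sum_p\abs{r(p)\alpha_p}\sim c_1V(X).
\end{equation}
Since $Y\gg\log X\log\log X$, the first estimate shows that $\Pi=X^{o(1)}$ and $\sum_pr(p)^2/p=o(1)$. Moreover
\begin{equation}\label{eqn:rho}
 \rho:=\max_p\abs{r(p)}\ll\frac{\mathcal L^{1-A}}{\log Y}=o\big((\log X)^{-B}\big).
\end{equation}

The truncation at $H$ is controlled by Rankin's trick. Let $a=(\log\log X)^{-3}$. For $p\le Z$ we have
$p^{2a}=1+(2+o(1))a\log p=1+o(1)$, and also $V(X)=o(a\log H)$. So \eqref{eqn:rsums} gives
\begin{equation}\label{eqn:rankin}
 H^{-2a}\prod_p\Big(1+2\abs{r(p)\alpha_p}p^a+\big(1+O(1/p)\big)r(p)^2p^{2a}\Big)
 \le\Pi\,H^{-\eta a}
\end{equation}
for large $X$.

\begin{lemma}\label{lem:num}
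We have
\[
 \sum_{X\le n\le2X}u(n)R(n)^2\ll X\,\Pi\,e^{-(c_1+o(1))V(X)}.
\]
\end{lemma}

\begin{proof}
For a real function $x$ with finite support on square-free integers prime to $M$, let
\[
 \cQ(x)=\sum_{m,m'}x(m)x(m')\prod_{p\,\|\,mm'}\alpha_p\prod_{p^2\mid mm'}\beta_p .
\]
By Hypothesis~\ref{hyp:u} this is a limit of nonnegative sums, so $\cQ$ is a positive semidefinite quadratic
form. Write $r=r_0+r_1$, where $r_0$ is supported on $m\le H$ and $r_1$ on $m>H$. Since $u\ge0$, the sum in the
statement is
\[
 \ll\sum_{n\ge1}u(n)R(n)^2W(n/X)\ll X\cQ(r_0)+X^{1-\delta}\Big(\sum_{m\le H}\abs{r(m)}m^\gamma\Big)^2 .
\]
By Cauchy--Schwarz the last term is at most $X^{1-\delta}H^{2\gamma+1}\Pi$. This is smaller than $X\Pi$ by a
power of $X$, because $(2\gamma+1)\theta<\delta$.

Next, $\cQ(r_0)\le2\cQ(r)+2\cQ(r_1)$. By \eqref{eqn:rsums} and \eqref{eqn:rho},
\[
 \cQ(r)=\prod_p\big(1+2r(p)\alpha_p+\beta_pr(p)^2\big)\le\Pi\,e^{-(c_1+o(1))V(X)}.
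\]
In $\cQ(r_1)$ we take absolute values and insert the factor $(mm'/H^2)^a\ge1$. Then \eqref{eqn:rankin} gives
$\cQ(r_1)\le\Pi H^{-\eta a}$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:den}
We have $\sum_{n\in\cA}w(n)R(n)^2\sim\Pi\,S(1)$.
\end{lemma}

\begin{proof}
Expand the square and write $m=t\ell_1$, $m'=t\ell_2$, with $t=\gcd(m,m')$ and $\ell=\ell_1\ell_2$. By
Hypothesis~\ref{hyp:size}, every $n\in\cA$ is prime to $t$. So the sum equals
$\sum_{\ell\le H^2}y(\ell)S(\ell)$, where
\[
 y(1)=\sum_{t\le H}r(t)^2,\qquad\abs{y(\ell)}\le2^{\omega(\ell)}\abs{r(\ell)}\,\Pi .
\]
By \eqref{eqn:rankin} we have $\sum_{t>H}r(t)^2=o(\Pi)$, and so $y(1)\sim\Pi$. For $\ell>1$ we have
$\abs{y(\ell)}\le2\rho\,\Pi$ as soon as $2\rho\le1$. By \eqref{eqn:rho} and Hypothesis~\ref{hyp:dist}, these
terms add up to $o(\Pi\,S(1))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
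Let $\cA'$ be the set of $n\in\cA$ with $u(n)\le e^{-cV(X)}$. By Lemma~\ref{lem:num},
\[
 \sum_{n\in\cA\setminus\cA'}w(n)R(n)^2\ll X\,\Pi\,(\log X)\,e^{-(c_1-c+o(1))V(X)}=o(\Pi\,S(1)).
\]
Hence Lemma~\ref{lem:den} gives $\sum_{n\in\cA'}R(n)^2\gg X/(\log X)^3$.

On the other hand, if $m_1,\dots,m_4\le H$ and $m_1m_2m_3m_4$ is not a square, then
$\kro\cdot{m_1m_2m_3m_4}$ is a nonprincipal character, whose partial sums are at most $H^4$. Therefore
\[
 \sum_{n\le2X}R(n)^4\ll X\prod_p\big(1+6r(p)^2+r(p)^4\big)+H^4\Big(\sum_{m\le H}\abs{r(m)}\Big)^4
 \ll X\,\Pi^6+H^6\,\Pi^2,
\]
which is $X^{1+o(1)}$. By Cauchy--Schwarz, $\abs{\cA'}\ge X^{1-o(1)}$.
\end{proof}

\section{Two auxiliary results}\label{sect:aux}

We now check Hypotheses~\ref{hyp:size} and \ref{hyp:dist} for the sets found in Sect.~\ref{sect:odd}. Fix a
positive integer $n_0$ and a Chebotarev set $\cP$, attached to an extension $K/\Q$ of degree $\nu$. In both
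lemmas, Hypothesis~\ref{hyp:size} is immediate from Chebotarev's theorem.

\begin{lemma}\label{lem:pairs}
Let $P=\sqrt{X/n_0}$. Let $\cA$ consist of the integers $n_0pp'$, where $p,p'$ are distinct elements of
$\cP\cap(P,\sqrt2P]$, and let $w=2$. Then Hypothesis~\ref{hyp:dist} holds with $B=0$ for every $\theta<1/8$.
\end{lemma}

\begin{proof}
Let $T(\ell)$ be the sum of $\kro p\ell$ over $\cP\cap(P,\sqrt2P]$. Then $\abs{S(\ell)}\le T(\ell)^2+P$. We use
the following form of the large sieve \cite[Th\'eor\`eme 8]{bombieri}. If $(x_n)$ is supported on integers in
an interval of length $P$ having no prime factor up to $U$, then
\[
 \sum_{q\le U}\log\frac Uq\sum_{\substack{\psi\bmod q\\ \text{primitive}}}
 \Big|\sum_nx_n\psi(n)\Big|^2\ll(P+U^2)\sum_n\abs{x_n}^2 .
\]
Take $U=\sqrt P$. For odd square-free $\ell\le X^{2\theta}$ the character $\kro\cdot\ell$ is primitive, and
$\log(U/\ell)\gg\log X$. Hence
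\[
 \sideset{}{^\flat}\sum_{\ell\le X^{2\theta}}\abs{S(\ell)}\ll\frac{P^2}{(\log X)^2}+X^{2\theta}P\ll S(1).
 \qedhere
\]
\end{proof}

The second lemma is a mean value estimate of the kind used in \cite{murty} to extend the Bombieri--Vinogradov
theorem to Chebotarev sets.

\begin{lemma}\label{lem:primes}
Let $x=X/n_0$. Let $\cA$ consist of the integers $n_0p$ with $p\in\cP\cap(x,2x]$, and let $w(n_0p)=\log p$. Then
Hypothesis~\ref{hyp:dist} holds for every $\theta<1/(32\nu)$, with $B$ depending only on $\nu$.
\end{lemma}

\begin{proof}
Put $U=x^{1/(8\nu)}$ and $Q=\sqrt U$, so that $X^{2\theta}\le Q$ for large $X$. By Artin's theorem, the
characteristic function of a conjugacy class is a linear combination of characters induced from one-dimensional
characters $\xi$. Each $\xi$ is a Hecke character of a subfield $F$ of $K$. Let $a$, $a^*$ and $\Lambda_\xi$ be
the Dirichlet coefficients, indexed by positive integers, of $L(s,\xi)$, $1/L(s,\xi)$ and $-L'/L(s,\xi)$. The
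first two are bounded by the divisor function $\tau_\nu$, and $\abs{\Lambda_\xi}\le\nu\Lambda$. Higher prime
powers contribute $O(\sqrt x\log x)$ for each $\ell$, and $S(1)\asymp x$. So it suffices to show that
\begin{equation}\label{eqn:bv}
 \sideset{}{^\flat}\sum_{\ell\le Q}\Big|\sum_{x<n\le2x}\Lambda_\xi(n)\kro n\ell\Big|\ll x(\log x)^B .
\end{equation}

For large $X$ the $\ell$ in this sum are unramified in $K$. Thus
$\mathfrak a\mapsto\xi(\mathfrak a)\kro{\mathrm N\mathfrak a}\ell$ is a nonprincipal character of $F$, whose
conductor has norm $\ll\ell^{j}$, where $j=[F:\Q]$. Landau's theorem \cite{landau} bounds the sum of a
nonprincipal character modulo $\mathfrak m$ over the ideals of norm at most $y$ by
$O_F\big((\mathrm N\mathfrak m)^{1/(j+1)}(\log\mathrm N\mathfrak m)^jy^{(j-1)/(j+1)}\big)$. Hence
\begin{equation}\label{eqn:landau}
 \sum_{n\le y}a(n)\kro n\ell\ll\ell\,y^{1-1/\nu}.
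\end{equation}

On integers larger than $U$ we have Vaughan's identity
\[
 \Lambda_\xi=a^*_{\le U}*(a\log)-a^*_{\le U}*\Lambda_{\xi,\le U}*a+\Lambda_{\xi,>U}*(a^*_{>U}*a),
\]
where the subscripts indicate truncation. By \eqref{eqn:landau} and partial summation, the first two terms
contribute $O(\ell\,x^{1-1/\nu}U^3)$ for each $\ell$. In total this is $O(x^{1-1/\nu}U^4)=O(x)$.

For the third term we use the bilinear form of the large sieve \cite[Chapter 28]{davenport}:
\begin{multline*}
 \sum_{q\le Q}\sum_{\substack{\psi\bmod q\\\text{primitive}}}\max_y
 \Big|\sum_{\substack{m\le M_1,\ n\le M_2\\ mn\le y}}s_mt_n\psi(mn)\Big|\\
 \ll(M_1+Q^2)^{1/2}(M_2+Q^2)^{1/2}\,\|s\|_2\,\|t\|_2\log(2M_1M_2).
\end{multline*}
Both variables exceed $U=Q^2$, and the coefficients are bounded by $\nu\Lambda$ and $\tau_{2\nu}$. Splitting the
first variable dyadically, we get $O(\log x)$ such sums, with $M_1M_2\ll x$ and $M_1,M_2\gg Q^2$. Each is
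$\ll x(\log x)^{O_\nu(1)}$, which proves \eqref{eqn:bv}.
\end{proof}

\section{Main theorem}\label{sect:main}

\begin{thm}\label{thm:main}
Let $f$ be a cuspidal newform of even weight and trivial character. There exists $c>0$ such that, as
$X\to\infty$, there are $X^{1-o(1)}$ fundamental discriminants $d$ with $\abs d\le X$, $\omega(\abs d)=O_f(1)$ and
\[
 0<L(1/2,f\otimes\chi^d)\le\exp\left(-c\sqrt{\frac{\log X}{\log\log X}}\right).
\]
If Hypothesis~\ref{hyp:odd} holds, this is true for every $c<1/\sqrt2$.
\end{thm}

\begin{proof}
Let $g$, $n_0$ and $\cP$ be as in Proposition~\ref{prop:one}, and let $\cA$ be as in Lemma~\ref{lem:primes}. For
large $X$, every $n\in\cA$ is square-free and has $b(n)\ne0$. Since $g$ is adapted to $f$, we get
\begin{equation}\label{eqn:link}
 L(1/2,f\otimes\chi^{Dn})=C^{-1}u_g(n)>0\qquad\forall\,n\in\cA .
\end{equation}

By Proposition~\ref{prop:mean}, the sequence $u_g$ satisfies Hypothesis~\ref{hyp:u} with $\gamma=3/2$ and any
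$\delta<1/2$. So the condition $(2\gamma+1)\theta<\delta$ can be met for every $\theta<1/8$. By
Lemma~\ref{lem:primes} and Proposition~\ref{prop:res}, there is $c_0>0$ such that $u_g(n)\le e^{-c_0V(X)}$ for
$X^{1-o(1)}$ elements $n\in\cA$.

For each of them let $d$ be the discriminant of $\Q(\sqrt{Dn})$. Distinct $n$ give distinct $d$, the number of
prime factors of $d$ is bounded, and $\abs d\le8\abs DX$. Replacing $X$ by $X/(8\abs D)$ and using
\eqref{eqn:link}, we obtain the first assertion for every $c<c_0$.

Under Hypothesis~\ref{hyp:odd}, take instead $n_0$ and $\cP$ from Proposition~\ref{prop:two}, and $\cA$ from
Lemma~\ref{lem:pairs}. Then \eqref{eqn:link} still holds, and now $B=0$ and any $\theta<1/8$ is allowed. Hence
$c_0$ may be any number below $2\sqrt{1/8}=1/\sqrt2$.
\end{proof}

Let $E/\Q$ be an elliptic curve, and let $E^d$ be its twist by $d$. If $L(1/2,E^d)\ne0$, then $E^d(\Q)$ and
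$\Sha(E^d)$ are finite by Kolyvagin's theorem. The conjecture of Birch and Swinnerton-Dyer predicts that the
order of $\Sha(E^d)$ is
\[
 \Sha_{\mathrm{an}}(E^d)=\frac{L(1/2,E^d)\,\abs{E^d(\Q)}^2}{\Omega(E^d)\prod_pc_p(E^d)},
\]
where $\Omega$ is the real period and the $c_p$ are the Tamagawa numbers.

\begin{coro}\label{coro:sha}
For every $E/\Q$ there exists $c>0$ such that $X^{1-o(1)}$ twists $E^d$ with $\abs d\le X$ have analytic rank zero
and satisfy
\[
 \Sha_{\mathrm{an}}(E^d)\le\sqrt{\abs d}\;e^{-cV(X)}.
\]
If $E(\Q)[2]=0$, any $c<1/\sqrt2$ is allowed.
\end{coro}

\begin{proof}
The torsion is bounded, $c_p\ge1$, and $\Omega(E^d)\asymp\abs d^{-1/2}$. So the bound follows from
Theorem~\ref{thm:main} after decreasing $c$ slightly. If $E(\Q)[2]=0$, the Galois action on $E[2]$ contains an
element of order $3$. Its trace is odd, so Hypothesis~\ref{hyp:odd} holds.
\end{proof}

\begin{rmk}
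We do not claim that the bound in Theorem~\ref{thm:main} is sharp. Twists with bounded $\Sha_{\mathrm{an}}$ would
have central values of size $\abs d^{-1/2+o(1)}$, and our method does not save any power of $\abs d$.
\end{rmk}

\section*{Epilogue}

Proposition~\ref{prop:res} makes no reference to half-integral weight, and it also applies to prime twists in a
prescribed residue class. Let $E/\Q$ have conductor $N$ and newform $f$, and let $N_0$ be the least common
multiple of $8$ and $N$. Fix a sign $\sigma$ and an invertible class $a$ modulo $N_0$ with $a\equiv1\pmod4$. Let
$\mathcal E$ be the set of fundamental discriminants $d\equiv a\pmod{N_0}$ of sign $\sigma$, and assume that the
corresponding twists have root number $1$.

Let $W\ge0$ be smooth, supported on $[1/2,5/2]$ and equal to $1$ on $[1,2]$. Let $j$ be prime to $N_0$, and write
$j=j_1j_2^2$ with $j_1$ square-free. By \cite[Proposition 2]{rs},
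\[
 \sum_{d\in\mathcal E}L(1/2,E^d)\kro dj W(\abs d/X)
 =CX\,\frac{a_f(j_1)}{j_1}\,\phi(j)+O\big(X^{7/8+\epsilon}j^{3/8}\big),
\]
where $C\neq0$ and $\phi$ is multiplicative with $\phi(p^i)=1+O(1/p)$. Put $u(n)=L(1/2,E^{\sigma n})$ if
$\sigma n\in\mathcal E$, and $u(n)=0$ otherwise. Since $u\ge0$ we have $C>0$, and Hypothesis~\ref{hyp:u} holds with
\[
 \alpha_p=\kro\sigma p\frac{\lambda_f(p)\phi(p)}{\sqrt p},\qquad\beta_p=\phi(p^2).
\]
The primes $p$ with $\sigma p\equiv a\pmod{N_0}$ form a Chebotarev set. So Lemma~\ref{lem:primes} and
Proposition~\ref{prop:res} give $c>0$ such that
\[
 L(1/2,E^{\sigma p})\le e^{-cV(X)}
\]
for $X^{1-o(1)}$ of these primes in $[X,2X]$. This is an unconditional counterpart of the main theorem of
\cite{dong-li}, with $V(X)$ in place of $V(X)\sqrt{\log\log\log X}$ and with an unspecified constant.

As in \cite{dong-li}, take $E=X_0(49)$ and $p\equiv45\pmod{392}$. By \cite[Theorem 1.2]{cltz}, the central value of
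$E^p$ is nonzero and the Birch and Swinnerton-Dyer formula holds for $E^p$. Hence, after decreasing $c$, there are
$X^{1-o(1)}$ primes $p\in[X,2X]$ for which $E^p$ has rank zero and
\[
 \abs{\Sha(E^p)}\le\sqrt p\;e^{-cV(X)},
\]
with no appeal to the Riemann hypothesis.

\begin{thebibliography}{99}

\bibitem{bombieri} E.~Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres},
Ast\'erisque \textbf{18} (1974).

\bibitem{cltz} J.~Coates, Y.~Li, Y.~Tian and S.~Zhai, \emph{Quadratic twists of elliptic curves},
Proc. Lond. Math. Soc. \textbf{110} (2015), 357--394.

\bibitem{davenport} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{dong-li} Z.~Dong and H.~Li, \emph{Small central $L$-values of prime quadratic twists of elliptic curves
under the Generalized Riemann Hypothesis}, arXiv:2611.38650.

\bibitem{gks} S.~Gun, W.~Kohnen and K.~Soundararajan, \emph{Large Fourier coefficients of half-integer weight
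modular forms}, Amer. J. Math. \textbf{146} (2024).

\bibitem{guo} J.~Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for
$\mathrm{GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem{hua-huang} S.~Hua and B.~Huang, \emph{Extreme central $L$-values of almost prime quadratic twists of
elliptic curves}, arXiv:2212.13360.

\bibitem{ik} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{kz} W.~Kohnen and D.~Zagier, \emph{Values of $L$-series of modular forms at the center of the critical
strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem{landau} E.~Landau, \emph{Verallgemeinerung eines P\'olyaschen Satzes auf algebraische Zahlk\"orper},
Nachr. Ges. Wiss. G\"ottingen (1918), 478--488.

\bibitem{murty} M.~R.~Murty and V.~K.~Murty, \emph{A variant of the Bombieri--Vinogradov theorem}, Number theory
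(Montreal, 1985), CMS Conf. Proc. \textbf{7} (1987), 243--272.

\bibitem{ono} K.~Ono, \emph{Nonvanishing of quadratic twists of modular $L$-functions and applications to elliptic
curves}, J. Reine Angew. Math. \textbf{533} (2001), 81--97.

\bibitem{ono-skinner} K.~Ono and C.~Skinner, \emph{Non-vanishing of quadratic twists of modular $L$-functions},
Invent. Math. \textbf{134} (1998), 651--660.

\bibitem{openai} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves},
preprint, 2026.

\bibitem{rs} M.~Radziwi\l\l\ and K.~Soundararajan, \emph{Moments and distribution of central $L$-values of
quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{serre-stark} J.-P.~Serre and H.~M.~Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math.
\textbf{627}, Springer, 1977, 27--67.

\bibitem{shimura} G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973),
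440--481.

\bibitem{dirichlet} \emph{Small nonzero central values of Dirichlet $L$-functions}, arXiv:2612.27895.

\bibitem{sound} K.~Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008),
467--486.

\bibitem{wald} J.-L.~Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids
demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.

\end{thebibliography}

\end{document}
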